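\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\oh}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{Uniform bundles with small multiplicities on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a uniform bundle of any rank on the quadric $\Q^n$ $(n\ge9)$ splits if no degree occurs more than $n-3$ times in its splitting type. The bound is optimal. This replaces the rank bound in the splitting theorem of Fang, Li and Li by a bound on each multiplicity separately. We determine their multiplicity threshold $\nu(\Q^n)$ for every $n\ge3$. As an application, we determine the threshold for $B_l/P_k$ $(2\le k\le l-1)$ and $D_l/P_k$ $(2\le k\le l-2)$.
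\end{abstract}
\maketitle

\section{Introduction}
We work over $\mathbb C$. Let $X$ be a generalized Grassmannian, that is, a rational homogeneous variety of Picard number one. A vector bundle $E$ on $X$ is \emph{uniform} if there are integers $l_j\ge0$ such that
\[E|_L\simeq\bigoplus_{j\in\Z}\oh_L(j)^{\oplus l_j}\quad\text{for every line }L\subset X.\]
We call $l_j$ the \emph{multiplicity} of the degree $j$. The bundle $E$ \emph{splits} if it is a direct sum of line bundles.

The classical splitting theorems bound the rank $\sum l_j$. On $\PP^n$, uniform bundles of rank less than $n$ split, by Van de Ven \cite{Van} and Sato \cite{Sato}. Those of rank $n$ were classified by Elencwajg, Hirschowitz and Schneider \cite{EHS}.

On the smooth quadric $\Q^n$ $(n\ge5)$, Kachi and Sato \cite[Theorem 4.1]{KS} proved splitting up to rank $n-2$ for odd $n$ and up to rank $n-3$ for even $n$; see also \cite{MOS}. Fang, Li and Li \cite[Theorem 3.11]{FLL} gained one more rank: \emph{for $n\ge7$, uniform bundles on $\Q^n$ of rank at most $2\lceil n/2\rceil-2$ split.} Fang and Zhou \cite{FZ} then exhibited non-homogeneous uniform bundles of rank $n$ on $\Q^n$, and classified the uniform bundles of rank $n$ for $n=3,5$.

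Ellia \cite[p.~29]{Ellia} proposed bounding the multiplicities instead of the rank. Following \cite{FLL}, let $\nu(X)\ge0$ be the largest integer such that every uniform bundle on $X$ with all $l_j\le\nu(X)$ splits. Fang, Li and Li conjectured an analogue of Ellia's statement on every generalized Grassmannian, which leads to the following problem.

\medskip
\textbf{Problem:} Determine $\nu(X)$.
\medskip

Du, Gao and Zhang \cite[Theorem 1.1]{DGZ} recently proved Ellia's conjecture, namely $\nu(\PP^n)=n-2$ for $n\ge3$. Applied to the linear subspaces of a quadric, their theorem gives only $\nu(\Q^n)\ge\lfloor n/2\rfloor-2$. We solve the problem for all quadrics.

\medskip
\textbf{Main Results:}
\begin{enumerate}
\item Let $n\ge9$. A uniform bundle on $\Q^n$ of any rank splits if $l_j\le n-3$ for all $j$. When $n$ is odd, one may also allow $l_j=n-2$ for every $j$ with $l_{j-1}l_{j+1}=0$.
\item For every $n\ge3$, the threshold is given by
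\[\begin{array}{c|cccc} n&3,\,4&5,\,6&7,\,8&n\ge9\\ \hline \nu(\Q^n)&0&1&3&n-3.\end{array}\]
\item For $k\ge2$ and $n\ge3$, we have $\nu(OG(k,2k+n))=\min\{k-2,\nu(\Q^n)\}$.
\end{enumerate}

A non-constant splitting type of rank at most $2\lceil n/2\rceil-2$ satisfies the hypothesis of (1). So (1) contains the theorem of \cite{FLL} for $n\ge9$. It also covers two consecutive degrees up to rank $4\lceil n/2\rceil-6$, and longer splitting types of unbounded rank.

The plan of the proof is taken from \cite{DGZ}. There, a conormal dimension estimate and a secant argument reduce the problem to two consecutive degrees. The Chern classes of the two resulting bundles on the variety of lines are then studied modulo $2$, $4$ and $16$, and a $2$-adic descent shows that they vanish. Three further difficulties arise on a quadric. First, the secant argument can fail in the middle dimension; there we use a vanishing theorem instead (Lemma \ref{linear}). Second, the rank conditions are weaker on the orthogonal Grassmannian of lines, so the arithmetic of \cite{DGZ} does not apply directly. Third, the spinor bundle contributes to the Grothendieck group. Results of \cite{DGZ} are invoked only in the proof of (3).

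The sections are arranged as follows.
\begin{enumerate}
\item Section 2 gives criteria for a family of subspaces parametrized by a quadric to sweep out a linear space.
\item Section 3 treats two consecutive degrees.
\item Section 4 proves the main results (Theorems \ref{main} and \ref{threshold}, Corollary \ref{OG}).
\item Appendices A and B contain the spinor calculation and the $2$-adic descent.
\end{enumerate}

\section{Morphisms from quadrics to flag varieties}
Let $M=\Q^m\subset\PP=\PP^{m+1}$ with $m\ge3$, and let $V$ be a vector space. For a non-zero subbundle $A\subset V\otimes\oh_M$, put
\[Z(A)=\bigcup_{z\in M}A_z\subset V,\qquad e(A)=\dim Z(A)-\rk A.\]
The set $Z(A)$ is a closed irreducible cone. For $v\in Z(A)$, the fibre $F_v=\{z\in M\mid v\in A_z\}$ has dimension at least $m-e(A)$.

Put $s_i(A)=c_i((V\otimes\oh_M)/A)$. By Kleiman's transversality theorem, this is the class of the locus where $A_z$ has non-zero intersection with a general subspace of codimension $\rk A-1+i$. So $s_i(A)$ is effective and non-zero for $0\le i\le e(A)$, and it vanishes for $i>e(A)$.

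\begin{lemma}\label{linear}
If $2e(A)<m$ or $e(A)\le m-4$, then $Z(A)$ is a linear subspace of $V$.
\end{lemma}
\begin{proof}
If $2e(A)<m$, any two fibres $F_v,F_{v'}$ meet in $\PP$. Then $v+v'\in Z(A)$, so $Z(A)$ is linear.

Suppose that $e(A)\le m-4$. Let $v\in Z(A)$ be general, let $T$ be the tangent space of $Z(A)$ at $v$, and let $F$ be a component of $F_v$. By generic smoothness, $F$ is smooth of dimension at least $4$, and there is an exact sequence
\begin{equation}\label{normal}
0\to A|_F\to T\otimes\oh_F\to N_{F/M}\to0.
\end{equation}
Let $i\in\{0,1,2\}$. The Euler sequence and Kodaira vanishing give $H^i(F,\Omega_{\PP}(-i)|_F)=0$. Nakano vanishing gives $H^{i-1}(F,\Omega_F(-i))=0$. Hence $H^i(F,N^\vee_{F/\PP}(-i))=0$. Using $0\to\oh_F(-2)\to N^\vee_{F/\PP}\to N^\vee_{F/M}\to0$ and then \eqref{normal}, we obtain
\[H^i(F,N^\vee_{F/M}(-i))=0,\qquad H^0(F,A^\vee(-1))=H^1(F,A^\vee(-2))=0.\]
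By the Euler sequence, $H^0(F,T_{\PP}(-2)\otimes A^\vee)=0$. As $N_{F/M}$ is a quotient of $T_M|_F\simeq\Omega_M(2)|_F$, and hence of $\Omega_{\PP}(2)|_F$, we get $\operatorname{Hom}(N_{F/M},A^\vee|_F)=0$.

Let $\beta$ be the second fundamental form of $Z(A)$ at $v$ in any conormal direction. It is a symmetric bilinear form on $T$. For $z\in F$ it vanishes on $A_z\times A_z$, because $A_z$ is a linear space in $Z(A)$ through $v$. So it induces a map $N_{F/M}\to A^\vee|_F$, which must be zero. The image of $\beta\colon T\to T^\vee$ therefore lies in $H^0(F,N^\vee_{F/M})=0$. Thus the second fundamental form vanishes at a general point, and $Z(A)$ is linear.
\end{proof}

The next argument adapts the conormal estimate of \cite{DGZ}.

\begin{proposition}\label{flag}
Let $0\ne A\subset B\subsetneq V\otimes\oh_M$ be subbundles such that the derivatives of local sections of $A$ lie in $B$. Put $l=\rk(B/A)$. Assume that $l\le m-2$, or that $l=m-1$ and $m\ge7$. Then $A$ or $B^\perp\subset V^\vee\otimes\oh_M$ satisfies the hypothesis of Lemma \ref{linear}.
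\end{proposition}
\begin{proof}
The $1$-form $\langle\lambda,dv\rangle$ on $V\oplus V^\vee$ pulls back to zero on the total space of $A\oplus B^\perp$. So the image of this total space is isotropic for the standard symplectic form, and has dimension at most $\dim V$. Hence the image of
\[\PP(A)\times_M\PP(B^\perp)\to\PP(V)\times\PP(V^\vee)\]
has dimension at most $\rk A+\rk B^\perp+l-2$. Pushing forward monomials in the two hyperplane classes to $M$, we get
\[s_i(A)\,s_{i'}(B^\perp)=0\quad\text{whenever }i+i'>l.\]
On $\Q^m$, two non-zero effective classes of codimensions $i,i'$ with $i+i'\le m$ have non-zero product, unless $i=i'=m/2$. So if $e(A)$ and $e(B^\perp)$ are both at least $m/2$, then both equal $m/2$ and $l=m-1$. In that case $m\ge8$, so $e(A)\le m-4$.
\end{proof}

\section{Uniform bundles with two consecutive degrees on $\Q^{N-1}$}
In this section $N\ge10$ is even and $X=\Q^{N-1}$. Let $E$ be a uniform bundle on $X$ whose only degrees are $0$ and $1$, with $l_0,l_1\le N-3$. Let $\mathcal M$ be the variety of lines and $\mathcal U$ the universal line, with projections $p\colon\mathcal U\to X$ and $q\colon\mathcal U\to\mathcal M$. The relative Harder--Narasimhan filtration is
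\begin{equation}\label{HN}
0\to q^*G_1\otimes p^*\oh_X(1)\to p^*E\to q^*G_0\to0,
\end{equation}
where $G_j$ is a bundle of rank $l_j$ on $\mathcal M$. Our aim is to prove that $c_1(G_1)=0$.

Let $x=c_1(p^*\oh_X(1))$ and $y$ be the Chern roots of the dual tautological bundle of $\mathcal M$. Put
\[s=x+y,\quad t=xy,\quad\Delta=x^2-y^2,\quad\sigma=1+s,\quad\pi=(1+x)(1+y)=\sigma+t.\]
A bar denotes the substitution $(x,y)\mapsto(-x,-y)$. We have (see \cite[Section 3]{FLL})
\begin{equation}\label{ring}
H^\bullet(\mathcal U,\Q)=\Q[x,y]\Big/\Big(\frac{x^N-y^N}{\Delta},\ \frac{x^{N+2}-y^{N+2}}{\Delta}\Big).
\end{equation}
We calculate in $R=\Q[x,y]/(x^N,y^N)$. Congruences modulo powers of $2$ are taken coefficientwise in $\Z_{(2)}$, and $v$ denotes the $2$-adic valuation. We write $[i,j]P$ for the coefficient of $x^iy^j$ in $P$. The coefficient of $y^j$, a polynomial in $x$, is called \emph{row} $j$ of $P$.

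\subsection{The Chern series}
\begin{definition}
An element $P\in R$ is \emph{short} if $[i,j]P=0$ whenever $i,j<N$ and $i+j\ge N$. We use the same term modulo a power of $2$.
\end{definition}
The product of a short element and a polynomial of degree $k$ has no terms of degree at least $N+k$.

For $f\in\Q[[x]]$, define the symmetric series
\[f_A=\frac{e^xf(y)-e^yf(x)}{e^x-e^y},\qquad f_B=\frac{f(x)-f(y)}{e^x-e^y},\]
so that $f(x)=f_A+e^xf_B$. Put $\sA=\exp\sum_{r\ge1}(-1)^{r-1}(r-1)!\,(f_A)_r$, where $(f_A)_r$ is the part of degree $r$. Define $\sB$ from $f_B$ in the same way.

Suppose that $f$ represents $\ch E$. The classes $1,e^x$ form a basis of $H^\bullet(\mathcal U,\Q)$ over $H^\bullet(\mathcal M,\Q)$. So \eqref{HN} shows that $\sA$ and $\sB$ represent $c(G_0)$ and $c(G_1)$. By the rank bounds and \eqref{ring},
\begin{equation}\label{star}
\Delta\sA\ \text{ and }\ \Delta\sB\ \text{ are short.}\tag{$*$}
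\end{equation}

The Grothendieck group of $X$ is generated by the $\oh_X(j)$ $(j\ge0)$ and the spinor bundle $S$ \cite{Kap}. There is an exact sequence $0\to S\to\oh_X^{\oplus2^{N/2}}\to S(1)\to0$ \cite{Ott}. We may therefore take
\[f=\sum_{j\ge0}n_je^{jx}+\omega\,\frac{4e^x}{1+e^x},\qquad n_j\in\Z,\quad\omega\in2^{N/2-2}\Z,\]
where the sum is finite. Then
\[\sA=\sA^\circ\exp(\omega\bar\Lambda),\qquad\sB=\sB^\circ\exp(\omega\Lambda).\]
Here $\Lambda$ is the series $\log\sB$ attached to $4e^x/(1+e^x)$, and $\sA^\circ=\prod\sA_j^{n_j}$, $\sB^\circ=\prod\sB_j^{n_j}$, with
\[\sA_j=\prod_{0<i<j}(1+ix+(j-i)y)^{-1},\qquad\sB_j=\prod_{0\le i<j}(1+ix+(j-1-i)y).\]

\begin{lemma}\label{form}
There are integers $a,b$ such that $\sB^\circ/(\pi^a\sigma^b)$ and $\sA^\circ\sigma^a\pi^b$ are products of factors $(1+2\ell/\ell_0)^{\pm1}$, where $\ell$ is an integral linear form and $\ell_0\in\{1,1+x,1+y,\sigma\}$. Moreover, for some $\epsilon,\epsilon'\in\{0,1\}$ we have, modulo $4$,
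\[\sB^\circ\equiv\pi^a\bar\sigma^b\Big(1+2\epsilon\frac{s^2}\sigma+2\epsilon'\frac{s^2}\pi\Big),\qquad
\sA^\circ\equiv\sigma^{-a}\bar\pi^{-b}\Big(1+2\epsilon\frac{s^2}\pi+2\epsilon'\frac{s^2}\sigma\Big).\]
\end{lemma}
\begin{proof}
Write each linear factor of $\sA_j^{-1}$ and $\sB_j$ as $\ell_0(1+2\ell/\ell_0)$. This gives the first assertion with $a=\sum kn_{2k}$ and $b=\sum kn_{2k+1}$. Adding up the terms $2\ell/\ell_0$ modulo $4$ gives
\begin{align*}
\sB_{2k}&\equiv\pi^k(1+k(k-1)s^2/\pi),&\sA_{2k}^{-1}&\equiv\sigma^k(1+k(k-1)s^2/\sigma),\\
\sB_{2k+1}&\equiv\bar\sigma^k(1+k(k+1)s^2/\sigma),&\sA_{2k+1}^{-1}&\equiv\bar\pi^k(1+k(k+1)s^2/\pi).
\end{align*}
The second assertion follows.
\end{proof}

Replacing $E$ by $E^\vee(1)$ and $f(x)$ by $e^xf(-x)$ replaces $(\sA,\sB)$ by $(\bar\sB,\bar\sA)$. The conclusions of Lemma \ref{form} then hold with $(-b,-a,\epsilon',\epsilon)$ in place of $(a,b,\epsilon,\epsilon')$. We call this operation \emph{duality}.

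The spinor factor matters only for small $N$. Put
\[\Sigma=\begin{cases}x^7y+xy^7+x^7y^7+x^9y^7+x^7y^9,&N\le14,\\ x^{15}y+xy^{15}+x^{15}y^{15},&N=16,\\0,&N\ge18.\end{cases}\]
The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{spinor}
In $R$ we have $\exp(\omega\Lambda)\equiv\exp(\omega\bar\Lambda)\equiv1+2\kappa\Sigma\pmod4$ for some $\kappa\in\{0,1\}$. If $N\ge30$, both series are congruent to $1$ modulo $16$.
\end{lemma}
We take $\kappa=0$ when $N\ge18$.

\subsection{Reduction of the exponents}
Let $h\ge4$ be the power of $2$ with $h+4\le N\le2h+2$, and put $N_0=\min\{N,2h\}$. Modulo $4$, the series $\pi^{2h}\equiv\bar\pi^{2h}$ and $\sigma^{2h}\equiv\bar\sigma^{2h}$ are polynomials in $x^h,y^h$, and
\begin{equation}\label{frob}
\pi^{2h}\equiv1+2s^h,\qquad\sigma^{2h}\equiv1+2s^h+2t^h\pmod{4,\,x^{2h},\,y^{2h}}.
\end{equation}

\begin{lemma}\label{two}
If $b\equiv2\pmod{2h}$, then $a$ is not congruent modulo $2h$ to any of $-2,0,1,\dots,h-2$.
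\end{lemma}
\begin{proof}
Otherwise there is a pair $(k,k')$, with $0\le k\le h-2$ and $k'=0$ or with $(k,k')=(0,2)$, such that
\[\sigma^k\Delta\sA\equiv\sigma^{k'}\Delta\bar\pi^{-2}(1+2\Theta)\pmod{4,\,x^{N_0},\,y^{N_0}}.\]
Modulo $2$, the part of $\Theta$ of odd degree is $s\,\Xi^2$, where $\Xi=\epsilon s/\pi+\epsilon's/\sigma$. Take the coefficient $[N_0-2,N_0-1]$. On the left it vanishes, since $2N_0-3\ge N+k$.

For $i,j\ge1$ we have $[i,j](\Delta\bar\pi^{-2})=2(i-j)$. So $\sigma^{k'}\Delta\bar\pi^{-2}$ contributes $2$ modulo $4$. The term containing $\Theta$ contributes twice the coefficient $[N_0/2-1,N_0/2-1]$ of $s\sigma^{k'/2}\Xi/\pi$. This coefficient is even, being a diagonal coefficient of $s$ times a symmetric series. We get $0\equiv2\pmod4$.
\end{proof}

\begin{proposition}\label{exponents}
Up to duality, $a=a_0+2h\alpha$ and $b=b_0+2h\beta$ for integers satisfying
\[0\le a_0<h,\qquad b_0\ge0,\qquad a_0+b_0\le h,\qquad2a_0+b_0\le N-3.\]
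If $N=2h+2$, then also $\alpha\equiv\beta\pmod2$.
\end{proposition}
\begin{proof}
We work modulo $2$. Let $a_0,d_0\in[0,2h)$ be the residues of $a$ and $d=a+b$. Duality sends $(a,d)$ to $(a-d,-d)$. So we may assume that $d_0\le h$, and that $a_0<h$ if $d_0=h$. In $R$ we have
\[s^2\sB=\big(s^2+\delta(x^{2h}y^2+x^2y^{2h})\big)\Phi,\qquad\Phi=\sum_{i\ge0}\binom ait^i\sigma^{d_0-i}.\]
Here $\delta=1$ if $N=2h+2$ and $(d-d_0)/2h$ is odd, and $\delta=0$ otherwise. The terms with $i\le d_0$ contribute to $s^2\Phi$ a polynomial of degree at most $d_0+2$ in each variable. Let $k$ be the least integer greater than $d_0$ with $\binom{a_0}k$ odd, and put $k=\infty$ if $a_0\le d_0$. If $k$ is finite, then $k\le h$.

\emph{Suppose that $\delta=0$.} If $k$ is finite, row $k$ of $s^2\sB$ equals $x^{k+2}(1+x)^{d_0-k}$ plus terms of degree less than $k+2$. The series $(1+x)^{d_0-k}$ has constant term $1$, and by its linear recurrence it has no $k$ consecutive zero coefficients. So this row contains some $x^i$ with $N-k\le i<N$, contrary to \eqref{star}. Hence $b_0=d_0-a_0\ge0$ and $s^2\sB=s^2\pi^{a_0}\sigma^{b_0}$. This polynomial has degree at most $h+2<N$ in each variable, so \eqref{star} gives $2a_0+b_0+2<N$. This proves the proposition when $\delta=0$.

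\emph{Suppose that $\delta=1$.} Row $1$ is unchanged, so $k\ne1$ as above. If $k\ge3$, then $[2h,2](s^2\sB)=1$. Thus $k=2$ and $d_0\le1$. If $d_0=1$, expansion of rows $3$ and $1$ gives
\[[N-3,3](s^2\sB)=\tbinom a3=a,\qquad[N-1,1](s^2\sA)=b.\]
These cannot both vanish, as $a+b$ is odd. So $d_0=0$ and $a\equiv2\pmod4$.

By Lemma \ref{two}, $a+2$ is not divisible by $2h$. Thus $r=2^{v(a+2)}$ satisfies $4\le r\le h$. Since $\Phi=(\pi/\sigma)^a$, we have
\[s^2\Phi\equiv\frac{y^2}{(1+x)^2}+\frac{x^2}{(1+y)^2}+\frac{x^{r+2}y^r}{1+x^r}\pmod{y^{r+1}}.\]
So $[N-r,r](s^2\sB)=1$, a contradiction.
\end{proof}

We keep this normalization from now on. It gives
\[\Delta\pi^{2h\alpha}\bar\sigma^{2h\beta}\equiv\Delta+2K\pmod4\]
in $R$, where $K$ is a polynomial in $x^2,y^2$. By \eqref{frob},
\begin{equation}\label{K}
K\equiv s^2\big((\alpha+\beta)s^h+\beta t^h\big)\pmod{2,\,x^{2h},\,y^{2h}}.
\end{equation}
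Both $\Delta\sB$ and $\Delta\pi^{a_0}\bar\sigma^{b_0}$ are short. Taking half of their difference, we find that
\begin{equation}\label{P}
P=\pi^{a_0}\sigma^{b_0}\Big(\epsilon\frac{s^4}\sigma+\epsilon'\frac{s^4}\pi+\kappa s^2\Sigma+K\Big)\quad\text{is short modulo }2.
\end{equation}

\subsection{The case $b_0>0$}
\begin{proposition}\label{bzero}
The case $b_0>0$ does not occur.
\end{proposition}
\begin{proof}
Suppose that $b_0>0$. Modulo $2$, let $F$ be the polynomial of degree less than $N$ representing $s^2\sA=s^2\sigma^{-a_0}\pi^{-b_0}$. Then $F\sigma^{a_0}(1+x)^{b_0}=s^2(1+y)^{-b_0}$ in $R$. The left side is a polynomial of degree less than $N+h$, so its row $h$ is not truncated in $R$. On the right, row $h$ is $x^2$ plus a constant, since $\binom{-b_0}h$ is odd. This row must be divisible by $(1+x)^{b_0}$, so $b_0\le2$. By Lemma \ref{two}, we have $b_0=1$.

\medskip
\textbf{Claim:} Let $\gamma(s)$ be a power series over $\Z/2$ or $\Z/4$ such that $\Delta\gamma(s)/\bar\pi$ is short. Write its truncation modulo $s^N$ as $\Gamma=\sum_{j<N}\Gamma_jw^j$, where $w=1-s$. Then $\Gamma_j$ depends only on the parity of $j$.
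\medskip

Let $U_r$ and $V_r$ be the parts of degree $r$ of $s\gamma/(1-x)$ and $s\gamma/(1-y)$. The difference of these two series is $\Delta\gamma/\bar\pi$. So in $R$ we have $U_N=V_N$ and $(x-y)U_N=U_{N+1}-V_{N+1}=0$. Hence the coefficients $[N-j,j]U_N$ $(0<j<N)$ are all equal. Since $U_N(1,-w)=(1-w)\Gamma$, the Claim follows.

Apply the Claim modulo $2$ to $\gamma=\sigma^{-a_0}$. Let $h'$ be the largest power of $2$ not exceeding $N$. In $\mathbb F_2[w]/(w^{h'}-1)$ we get
\[w^{-a_0}=\sum_{j=N-h'}^{h'-1}\Gamma_jw^j.\]
This forces $N=2h'-2$. Thus $h'=h$ and $a_0\in\{1,2\}$. If $N=14$, then $[9,7]P=\kappa$ modulo $2$. So $\kappa=0$ in every case.

Now Lemma \ref{form} and \eqref{frob} give, modulo $4$,
\[\Delta\sA\equiv\frac{\Delta\gamma(s)}{\bar\pi}+2\epsilon\frac{s^4\sigma^{-a}}{\pi^2},\qquad\gamma=\sigma^{-a}\Big(1+2\epsilon'\frac{s^2}\sigma+2\beta s^h\Big).\]
The term containing $\epsilon$ is short. To see this, write $s^2\sA\equiv\pi\sigma^e\Xi^2\pmod2$ with $e\in\{0,1\}$. The monomials with two odd exponents add up to $t\,\Xi^2$. So $\Xi^2$ has degree at most $N-4$ in $R$, and $s^4\sigma^{-a}/\pi^2\equiv s^2\sigma^e\Xi^2$ is short modulo $2$.

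Hence the Claim applies to $\gamma$ modulo $4$. We pass to $(\Z/4)[w]/(w^h-1)$. In this ring $s^{3h/2}=0$, so $\gamma=\Gamma$. Also $\sigma=2-w$ and $2s^h=0$. Thus, among the powers $w^j$ with $j\equiv a\pmod2$, only $w^{-a}$ occurs in $\gamma$, and its coefficient is odd. By the Claim, each of these $h/2$ powers occurs in $\Gamma$ with coefficient $c$ or $2c$, for one number $c$. This $c$ must be odd, so all of them occur. This is a contradiction.
\end{proof}

\subsection{The case $b_0=0$}
\begin{lemma}\label{range}
Suppose that $a_0>0$. Then $\alpha$ is odd, $\beta$ is even, and
\[\max\{2h-a_0+3,\ h+2a_0+4\}\le N\le2h.\]
\end{lemma}
\begin{proof}
We have $2a_0\le N-4$. Removing polynomials of degree less than $N$ from \eqref{P}, we see that
\[P'=\epsilon\,t^{a_0}/\sigma+\pi^{a_0}(\kappa s^2\Sigma+K)\]
is short modulo $2$.

We first show that $\kappa=0$. Let $a_1$ be the even one of $a_0,a_0+1$. In degrees at least $N+2$, the monomials of $\pi^{a_1-a_0}P'$ with two odd exponents are those of $\kappa\pi^{a_1}s^2\Sigma$. For $N=16$, the coefficient $[15,3]$ is $\kappa$. For $N\le14$ and $a_1\le4$, the coefficient $[9,7]$ is $\kappa$. The only remaining case is $N=14$, $a_0=5$, and there $[13,1]P'=\kappa$. So $\kappa=0$.

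Row $a_0+1$ of $t^{a_0}/\sigma$ is $x^{a_0}/(1+x^2)$ modulo $2$. The same row of $\pi^{a_0}K$ is either zero or $1+x$ times a polynomial in $x^2$. Hence
\[\epsilon\equiv[N-2,a_0+1]P'+[N-1,a_0+1]P'\equiv0\pmod2.\]
So $\pi^{a_0}K$ is short modulo $2$. If $\alpha\equiv\beta\pmod2$, its coefficient $[h+2,h]$ shows that both are even.

Since $\epsilon=\kappa=0$, we have $\sA\equiv\sum\gamma_ks^k$ modulo $(4,x^{N_0},y^{N_0})$, where $\gamma_k\equiv\binom{-a}k\pmod2$. Now $[h+2,h](\Delta s^{2h})\equiv2\pmod4$. So $\Delta s^k$ is non-zero modulo this ideal for all $k\le2h$. By \eqref{star}, $\binom{-a}k$ is even for $N-2\le k\le2h$. As $-a=(2h-a_0)-2h(\alpha+1)$, Lucas's theorem shows that $\alpha$ is odd and $2h-a_0\le N-3$. It follows that $\beta$ is even, and that $N\le2h$ by Proposition \ref{exponents}.

Thus $s^{h+2}\pi^{a_0}$ is short modulo $2$. If $h+a_0\ge N$, then $a_0+4\le h$ and the coefficient $[h,a_0+2]$ is odd, which is impossible. So $h+a_0<N$. The coefficient $[h+a_0,a_0+2]$ is odd, so $h+2a_0+2<N$.
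\end{proof}

\begin{proposition}\label{azero}
The case $a_0>0$ does not occur.
\end{proposition}
\begin{proof}
Suppose that $a_0>0$, and put $u=h/4$. Lemma \ref{range} gives $3\le a_0\le2u-2$, so $u\ge4$. It also gives $3N\ge20u+10$, so $N\ge6u+6\ge30$. Put $\xi=x^u$ and $\eta=y^u$. By Lemmas \ref{form} and \ref{spinor},
\[\sigma^3\Delta\sB\equiv HC\pmod{16},\qquad C=\big((1+\xi)(1+\eta)\big)^{8\alpha}(1+\xi^2+\eta^2)^{4\beta}.\]
Here $H$ is $\Delta\sigma^3\pi^{a_0}$ times a product of factors $(1+2\ell/\ell_0)^{\pm1}$. For $0\le k\le3$, the reduction of $H$ modulo $2^{k+1}$ is therefore a polynomial of degree at most $a_0+5+k$ in each variable.

We examine $C$ modulo $(16,\xi^8,\eta^8)$. As $\alpha$ is odd, $v\binom{8\alpha}i=3-v(i)$ for $0<i<8$. As $\beta$ is even, the second factor of $C$ is a power of $(1+\xi^2+\eta^2)^8$. By the multinomial theorem it has no terms of degree greater than $8$, and it is congruent to $1+2\beta(\xi^4+\eta^4+\xi^4\eta^4)$ modulo $8$. Hence $C\equiv1\pmod2$, and the terms of $C$ of degree greater than $8$ in $\xi,\eta$ are exactly $8\xi^6\eta^4+8\xi^4\eta^6$.

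Put $i_0=\max\{0,a_0+8-2u\}\le6$ and $j_0=a_0+5$. Then $4u+j_0<N$. Also $6u+i_0<N$, because $i_0=6$ forces $N=8u$. The sum of these two indices exceeds $N+3$, so $[6u+i_0,4u+j_0](HC)\equiv0\pmod{16}$ by \eqref{star}.

Consider the contribution of a term $\xi^i\eta^j$ of $C$ to this coefficient. If $j\le3$, it vanishes, since $u+j_0>a_0+8$. If $j\ge4$ and $i\le4$, it vanishes, since the coefficient of $\xi^i\eta^j$ is even and $2u+i_0>a_0+7$. Only $8\xi^6\eta^4$ remains, and it contributes
\[8\,[i_0,j_0]H\equiv8\binom{a_0}{i_0}\equiv8\pmod{16}.\]
The last step holds because $i_0=0$ or $a_0\equiv i_0\pmod8$. This is a contradiction.
\end{proof}

\begin{theorem}\label{twostep}
Under the assumptions of this section, $c_1(G_1)=0$.
\end{theorem}
\begin{proof}
By Propositions \ref{bzero} and \ref{azero}, $a_0=b_0=0$. This condition is preserved by duality. For odd $i,j$, modulo $2$,
\[[i,j]P=\epsilon'\,[i,j]\big((x^4+y^4)/\pi\big)+\kappa\,[i,j](s^2\Sigma).\]
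If $N\le14$, the coefficient $[9,7]$ gives $\kappa=0$. For every $N$, the coefficient $[N-3,3]$ then gives $\epsilon'=0$. If $N=16$, the coefficient $[15,3]$ now gives $\kappa=0$. By duality $\epsilon=0$.

So $P=K$, and the coefficient $[h+2,h]$ in \eqref{K} shows that $\beta$ is even. By duality $\alpha$ is even. By \eqref{frob}, $\sA$ and $\sB$ are congruent to $1$ modulo $4$ in degrees at most $N-3$. Proposition \ref{descent} shows that they equal $1$ in these degrees. In particular $c_1(G_0)=c_1(G_1)=0$.
\end{proof}

\section{Uniform bundles of arbitrary splitting type}
Let $E$ be a uniform bundle on $X=\Q^n$ $(n\ge5)$, and define $p$ and $q$ as before. The fibre $M_o=p^{-1}(o)$ over a point $o\in X$ is a quadric of dimension $m=n-2$. Let $F^j\subset p^*E$ be the term of the relative Harder--Narasimhan filtration that collects the degrees at least $j$.

On a fibre of $q$, the relative tangent bundle $T_p$ is $\oh(-1)^{\oplus m}$. Comparing degrees shows that differentiation along the fibres of $p$ gives a map
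\begin{equation}\label{theta}
\theta\colon T_p\otimes F^{j+1}\to F^j/F^{j+1}\subset p^*E/F^{j+1}.
\end{equation}
The number $e(F^{j+1}|_{M_o})$ is determined by Chern classes, so it does not depend on $o$. The following lemma is the analogue of \cite[Proposition 7.4]{DGZ}.

\begin{lemma}\label{cut}
Suppose that $F^{j+1}\ne0$ and that $F^{j+1}|_{M_o}$ satisfies the hypothesis of Lemma \ref{linear}. Then the spaces $W_o=Z(F^{j+1}|_{M_o})$ form a subbundle $W\subset E$ with $F^{j+1}\subset p^*W\subset F^j$. The bundles $W$ and $E/W$ are uniform, and their multiplicities add up to those of $E$.
\end{lemma}
\begin{proof}
The $W_o$ are linear spaces of constant dimension, and their union is closed in $E$. They therefore form a closed subvariety of a Grassmann bundle which maps bijectively to $X$. By Zariski's main theorem this subvariety is a section, and it defines $W$.

By generic smoothness of the map $F^{j+1}|_{M_o}\to W_o$, the map $\theta\colon T_p\otimes F^{j+1}\to p^*W/F^{j+1}$ is generically surjective. So $p^*W\subset F^j$ by \eqref{theta}. Moreover, on a general line all degrees of $p^*W/F^{j+1}$ are at least $j$. On every line this bundle is a subbundle of $\oh(j)^{\oplus l_j}$, and its total degree does not depend on the line. So on every line it is a sum of copies of $\oh(j)$. The last assertion follows.
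\end{proof}

We use two standard facts on a generalized Grassmannian of dimension at least two. A bundle that is trivial on every line is trivial \cite[Proposition 1.2]{AW}. An extension of split bundles splits, since $H^1(\oh(k))=0$ for all $k$.

\begin{theorem}\label{main}
Let $E$ be a uniform bundle on $\Q^n$ $(n\ge9)$. Assume that for every $j$ one of the following holds:
\begin{itemize}
\item $l_j\le n-3$;
\item $n$ is odd, $l_j=n-2$ and $l_{j-1}l_{j+1}=0$.
\end{itemize}
Then $E$ splits.
\end{theorem}
\begin{proof}
We use induction on the rank. The hypothesis is preserved by dualizing and by lowering multiplicities. We may assume that at least two degrees occur. It suffices to apply Lemma \ref{cut} to $E$ or $E^\vee$ so as to obtain a proper subbundle.

Suppose that the largest and smallest degrees differ by at least $2$. Then some $j$ strictly between them has $l_j\le m-1$: take a missing degree if there is one, and any intermediate degree otherwise. By \eqref{theta}, Proposition \ref{flag} applies to $F^{j+1}|_{M_o}\subset F^j|_{M_o}$. The bundle $(F^j)^\perp$ is the term $F^{-j+1}$ for $E^\vee$. So Lemma \ref{cut} gives a proper subbundle of $E$ or $E^\vee$.

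Otherwise we may assume, after a twist, that the degrees are $0$ and $1$. Put $N=2\lceil n/2\rceil$. Then $N\ge10$ and $l_0,l_1\le N-3$. Apply Theorem \ref{twostep} to $E$ if $n$ is odd, and to its restriction to a smooth hyperplane section if $n$ is even. We get $c_1(F^1|_{M_o})=0$, so $e(F^1|_{M_o})=0$. Lemma \ref{cut} gives a subbundle of rank $l_1$, which is proper.
\end{proof}

\begin{theorem}\label{threshold}
For every $n\ge3$,
\[\nu(\Q^n)=\min\{n-2,\ 2^{\lfloor(n-3)/2\rfloor}\}-1.\]
\end{theorem}
\begin{proof}
The tangent bundle does not split, and has splitting type $(2,1,\dots,1,0)$. A spinor bundle does not split, and has two degrees, each of multiplicity $2^{\lfloor(n-3)/2\rfloor}$ \cite{Ott}. This gives the upper bound, and settles $n=3,4$. For $n\ge9$ the lower bound follows from Theorem \ref{main}.

For $5\le n\le8$, the asserted value is at most $m-2$. So Proposition \ref{flag} applies, and the induction above reduces the problem to two consecutive degrees. The rank is then at most $2$ for $n=5,6$, and at most $6$ for $n=7,8$. Such bundles split by the theorems of \cite{KS} and \cite{FLL} recalled in the introduction.
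\end{proof}

\begin{remark}
For odd $n$, the second condition in Theorem \ref{main} is also optimal. The pull-back of $T_{\PP^n}$ under a finite linear projection $\Q^n\to\PP^n$ does not split, and has two degrees, of multiplicities $1$ and $n-1$ (compare \cite{FZ}). For $n=10$ the spinor bundles show that the word ``odd'' cannot be dropped. We do not decide whether it can be dropped for even $n\ge12$. Nor do we classify the bundles whose largest multiplicity is $n-2$.
\end{remark}

Finally, let $OG(k,2k+n)$ be the variety of isotropic $k$-dimensional subspaces of $\mathbb C^{2k+n}$. For $k\ge2$ and $n\ge3$, these are the varieties $B_l/P_k$ $(2\le k\le l-1)$ and $D_l/P_k$ $(2\le k\le l-2)$.

\begin{corollary}\label{OG}
For $k\ge2$ and $n\ge3$, we have $\nu(OG(k,2k+n))=\min\{k-2,\nu(\Q^n)\}$.
\end{corollary}
\begin{proof}
The lines through a point $[U]$ correspond to isotropic flags $U_{k-1}\subset U\subset U_{k+1}$, and form $\PP^{k-1}\times\Q^{n-2}$. Those with fixed $U_{k+1}$ lie in a $\PP^k$, and those with fixed $U_{k-1}$ lie in a $\Q^n$.

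Let $E\ne0$ be uniform with all multiplicities at most the stated minimum. Then $E$ splits on each such $\PP^k$ by \cite[Theorem 1.1]{DGZ}, and on each such $\Q^n$ by the definition of $\nu(\Q^n)$. So the Harder--Narasimhan flag in $E_{[U]}$ is constant along both factors of $\PP^{k-1}\times\Q^{n-2}$. It therefore descends to a filtration of $E$ by subbundles. Each graded piece has a single degree, so $E$ splits.

Conversely, homogeneous bundles on $OG(k,2k+n)$ are uniform. The tautological bundle $U$ restricts to $\Omega_{\PP^k}(1)$, which does not split and has largest multiplicity $k-1$. The bundle $U^\perp/U$ and the spinor bundles restrict to $T_{\Q^n}(-1)$ and to the spinor bundles of $\Q^n$. These give the upper bound.
\end{proof}

\appendix
\section{Proof of Lemma \ref{spinor}}\label{appA}
Let $B_i$ be the Bernoulli numbers, with $B_1=-1/2$. By the von Staudt--Clausen theorem, $v(B_i)=-1$ for $i=1$ and for even $i\ge2$. Write $2/(1+e^x)=\sum e_ix^i/i!$. Then $e_0=1$, and $e_i=-2(2^{i+1}-1)B_{i+1}/(i+1)$ for $i\ge1$. For $f=4e^x/(1+e^x)$ we have $f_B=4/((1+e^x)(1+e^y))$, so
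\[[i,j]\Lambda=\pm\frac{(i+j-1)!}{i!\,j!}\,e_ie_j.\]
Up to symmetry, the non-zero coefficients and their valuations are
\[v([2i-1,0]\Lambda)=-1-v(i),\qquad v([2i-1,2j-1]\Lambda)=v\binom{i+j-2}{i-1}-v(ij)-2.\]
By Kummer's theorem, the binomial coefficient has valuation at least $\min\{v(i),v(j)\}$. So all coefficients of $\omega\Lambda$ in $R$ have valuation at least $N/2-4-\lfloor\log_2(N/2)\rfloor$. This proves the lemma for $N\ge18$.

For $N=16$, the formulas give $32\Lambda\equiv\Sigma\pmod2$. As $\Sigma^2=0$ in $R$ and $64\mid\omega$, the lemma follows.

For $N\le14$, they give $16\Lambda\equiv\Sigma\pmod2$. In $R$ we have $\Sigma^2=2t^8$ and $\Sigma^3=0$. Therefore
\[\exp(16\Lambda)\equiv1+\Sigma+t^8\pmod2,\qquad\exp(32\Lambda)\equiv1+2\Sigma\pmod4.\]
It remains to show that $32\mid\omega$. This is automatic for $N=14$.

Suppose that $N=10$ and $v(\omega)=3$. Row $0$ of $\exp(\omega\Lambda)$ is $2$-integral in $R$, and the only non-integral coefficient in row $1$ of $\omega\Lambda$ is $[7,1]$. So $[9,1](\Delta\sB)=[7,1]\sB$ is not $2$-integral, contrary to \eqref{star}.

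Suppose now that $N\in\{10,12\}$ and $v(\omega)=4$. Put $d=a+b$ and work modulo $2$. Then
\[\sB=(1+\Sigma+t^8)\sum_{k,r\ge0}\binom ak\binom{d-k}rt^ks^r,\qquad x^7y+xy^7=ts^6+t^3s^2.\]
By \eqref{star}, the part of $\sB$ of degree $N-2$ is a multiple of $(x^N-y^N)/\Delta$. This polynomial is $s^8+t^2s^4+t^4$ for $N=10$, and $s^{10}+t^4s^2$ for $N=12$.

For $N=10$, the coefficients of $ts^6$ and $t^3s^2$ show that $\binom{d-1}6$ and $\binom{d-3}2$ are both odd. The first requires $d\equiv0,3\pmod4$ and the second requires $d\equiv1,2\pmod4$. This is impossible.

For $N=12$, suppose first that $a$ is odd. The coefficient of $t^2s^6$ shows that $\binom{d-2}6$ is odd, so $d\equiv0,1\pmod8$. Then $s^{10}$ has coefficient $0$ and $t^4s^2$ has coefficient $1$, which is impossible. So $a$ is even, and by duality $b$ is even. Thus $\pi^a\sigma^b$ is a square, and $s^2\sB$ is its product with
\[x^2+y^2+x^9y+x^7y^3+x^3y^7+xy^9+x^9y^7+x^7y^9+x^{11}y^7+x^7y^{11}+x^{10}y^8+x^8y^{10}.\]
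We compute five coefficients of $s^2\sB$ from left to right, using the vanishing of the earlier ones:
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
{[11,1]}&[9,7]&[11,3]&[11,7]&[8,6]\\ \hline
\binom d2&\binom a2+1&\binom a2+\binom d4&\binom a4+\binom d8+1&\binom a4+\binom d8
\end{array}\]
The last two cannot both vanish. This contradicts \eqref{star} and proves the lemma.\qed

\section{The $2$-adic descent}
The method of this appendix, including the use of second derivatives and Bernoulli numbers, comes from \cite[Section 3]{DGZ}. We need a version in which the factor $x-y$ is replaced by $\Delta$.

\begin{lemma}\label{lattice}
Let $\sA,\sB$ be the series attached to any $f\in\Q[[x]]$, and let $e\in\Z$. Suppose that $[I,J](\Delta\log\sA)$ and $[I,J](\Delta\log\sB)$ have valuation at least $e$ whenever $I,J\le N-2$ and $I+J\ge N$. Then so do all coefficients of $\log\sA$ and $\log\sB$ of degree at most $N-3$.
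\end{lemma}
\begin{proof}
Let $\langle\,\cdot\,\rangle$ be the linear form on $\Q[T]$ with $f(x)=\langle e^{Tx}\rangle$. The part of $\log\sA_j$ of degree $r$ is
\[\frac{(-1)^r}r\sum_{0<i<j}(ix+(j-i)y)^r.\]
It is the value at $T=j$ of a polynomial in $T$ vanishing at $0$ and $1$. Applying $\langle\,\cdot\,\rangle$ to this polynomial gives $(\log\sA)_r$. Let $g$ be the linear form on $\Q[T]$ such that $g(Q'')=\langle Q\rangle$ whenever $Q(0)=Q(1)=0$. Bernoulli's summation formula gives
\begin{equation}\label{bern}
(-1)^r(x-y)(\log\sA)_r=g\Big(x^2\big((T+\tau)x-\tau y\big)^{r-1}-y^2\big((T+\tau)y-\tau x\big)^{r-1}\Big),
\end{equation}
where $\tau^k$ is replaced by $B_k$ after expansion. By duality, the same formula holds for $\sB$ up to sign, with $1-T$ in place of $T$.

The coefficients $[I,J]$ of \eqref{bern} with $I,J\le N-2$ involve only the $g(T^k)$ with $k\le N-4$. If these numbers all vanish, there is nothing to prove. Otherwise we scale $f$, adjusting $e$ accordingly, so that their least valuation is $1$. All coefficients named in the lemma are then $2$-integral, so it suffices to show that $e\le0$. Suppose that $e\ge1$. Let $g_0$ be the reduction of $g/2$. It is a non-zero linear form on $\mathbb F_2[T]_{\le N-4}$.

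Let $\rho(I,J)$ be $[I,J]((x-y)\log\sA)$ modulo $2$. By assumption, it depends only on $I+J$ in the range $I,J\le N-2$, $I+J\ge N-1$. Write $\rho_k$ for its value when $I+J=2k+1$. Put $D=N/2-2$ and $u_i=g_0(T(T+1)^{2i-2})$ for $1\le i\le D$. Taking $(I,J)=(2i+1,2k-2i)$ and $(1,N-2)$ in \eqref{bern}, we get
\begin{equation}\label{pascal}
\rho_k=\binom{k-1}{i-1}u_i\quad(D+1\le k\le D+1+i),\qquad\rho_{D+1}=g_0(T^{N-4}).
\end{equation}

Suppose that $\rho_k=1$ for some $k$ with $D+2\le k\le2D$. Then $u_{D-1}=u_D=1$, and Pascal's rule gives $\rho_k=2\rho_{k-1}=0$, a contradiction. The case $i=1$ of \eqref{pascal} gives $\rho_{D+1}=\rho_{D+2}$. So $\rho_k=0$ for $D+1\le k\le2D$.

The $i$ numbers $\binom{k-1}{i-1}$ with $D+1\le k\le D+i$ are not all even, since their $(i-1)$-th difference is $1$. Hence $u_i=0$ for all $i$. The same argument for $\sB$ gives $g_0((T+1)T^{2i-2})=0$. The polynomials $T(T+1)^{2i-2}$ and $(T+1)T^{2i-2}$ $(1\le i\le D)$ span $\mathbb F_2[T]_{\le N-5}$. Also $g_0(T^{N-4})=\rho_{D+1}=0$. So $g_0=0$, a contradiction.
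\end{proof}

\begin{proposition}\label{descent}
Assume \eqref{star}. If $\sA$ and $\sB$ are congruent to $1$ modulo $4$ in degrees at most $N-3$, then they equal $1$ in these degrees.
\end{proposition}
\begin{proof}
Let $D_A$ and $D_B$ be the sums of the terms of $\sA$ and $\sB$ of degrees $1,\dots,N-3$. Suppose that both are divisible by $2^k$, with $k\ge2$. By \eqref{star}, $\Delta$ annihilates $\sA-1-D_A$ in $R$. Hence
\[\Delta\log\sA=\Delta\log(1+D_A)\equiv\Delta D_A\pmod{2^{2k-1}},\]
and likewise for $\sB$. So Lemma \ref{lattice} applies with $e=2k-1$. In degrees at most $N-3$ we have $\log\sA\equiv D_A$ and $\log\sB\equiv D_B$ modulo $2^{2k-1}$. Therefore $D_A$ and $D_B$ are divisible by $2^{2k-1}$. Since $2k-1>k$, iteration gives $D_A=D_B=0$.
\end{proof}

\end{document}
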